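\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hk}{\mathcal{H}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\mL}{\mathsf{L}}
\newcommand{\mR}{\mathsf{R}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\depth}{depth}
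\DeclareMathOperator{\colim}{colim}

\title[The homology of Iwahori-Hecke algebras]{The homology of Iwahori-Hecke algebras\\ and their optimal stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal homological stability range for the Iwahori-Hecke algebras $\Hk_n$ of type $A_{n-1}$, over every commutative ring and for every invertible parameter, and we show that the stabilisation maps are split injective in all degrees. The range comes from a complete computation of the algebra $\bigoplus_n\Tor_*^{\Hk_n}(\one,\one)$ over every field, in terms of iterated loop spaces of spheres. This also identifies the stable homology. As an application, we prove stability for the Iwahori-Hecke algebras of any family of Coxeter diagrams with a growing tail.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Homological stability for Iwahori-Hecke algebras}

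Fix a commutative ring $R$ and a unit $q\in R$. The Iwahori-Hecke algebra $\Hk_n$ is generated over $R$ by $T_1,\dots,T_{n-1}$, subject to the braid relations and to $(T_i+1)(T_i-q)=0$. Its trivial module $\one$ is a copy of $R$ on which every $T_i$ acts by $q$. The inclusion $\Hk_{n-1}\subseteq\Hk_n$ induces \emph{stabilisation maps}
\[
\sigma_*\colon\Tor_d^{\Hk_{n-1}}(\one,\one)\to\Tor_d^{\Hk_n}(\one,\one),
\qquad
\sigma^*\colon\Ext^d_{\Hk_n}(\one,\one)\to\Ext^d_{\Hk_{n-1}}(\one,\one).
\]
Hepworth \cite{Hep} proved that these are isomorphisms for $d\leqslant\frac{n-1}{2}$, extending Nakaoka's theorem \cite{Nak1} for the symmetric groups $\Sym_n$, which is the case $q=1$. He also raised three questions. Is there stability of slope $1$ in characteristic $0$? What is the stable homology? And does stability hold for other families of Coxeter diagrams? We address them in this order.

\subsection{The optimal stable range}

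Write $[n]=1+q+\dots+q^{n-1}$. Suppose first that $R=k$ is a field of characteristic $p\geqslant0$. Let $\ell\geqslant2$ be the least positive integer with $[\ell]=0$, or $\infty$ if there is none. For $n\geqslant1$ we have $[n]=0$ exactly when $n$ is a multiple of $\ell$, and we define
\[
\delta_n(k,q)=
\begin{cases}
\infty&\text{if }[n]\neq0,\\
2(n-m)-1&\text{if }n=\ell m\text{ and }p=0,\\
2(n-m)-\lfloor m/p\rfloor-\lceil m/p\rceil&\text{if }n=\ell m\text{ and }p>0.
\end{cases}
\]
For a general ring, $\delta_n(R,q)$ is the minimum of $\delta_n(R/\mathfrak m,q)$ over the maximal ideals $\mathfrak m$.

\begin{theorem}\label{thm-range}
Let $R$ be a commutative ring, let $q\in R^\times$, and let $n\geqslant1$.
\begin{enumerate}
\item In every degree, $\sigma_*$ is split injective and $\sigma^*$ is split surjective.
\item Both maps are isomorphisms for $d<\delta_n(R,q)$.
\item If $\delta_n(R,q)$ is finite, then $\sigma_*$ is not surjective in degree $d=\delta_n(R,q)$.
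\item If $R$ is Noetherian, then the first degree in which $\sigma^*$ is not injective is the minimum of $\delta_n(\kappa(\mathfrak p),q)+\depth R_{\mathfrak p}$ over the primes $\mathfrak p$, where $\kappa(\mathfrak p)$ is the residue field.
\end{enumerate}
\end{theorem}

If $n=\ell m$ then $\delta_n(k,q)\geqslant2n-3m$. So $\delta_n(R,q)\geqslant n/2$ always, which recovers Hepworth's range. The following cases are also read off from the formula.

\begin{corollary}
The maps $\sigma_*$ and $\sigma^*$ are isomorphisms
\begin{itemize}
\item for $d\leqslant\frac{2(n-1)}{3}$, if $2$ is invertible in $R$;
\item for $d\leqslant n-2$, if $R$ is a $\mathbb Q$-algebra;
\item for $d\leqslant n-1$, if $1+q$ is invertible in $R$;
\item for all $d$, if and only if $[n]$ is invertible in $R$.
\end{itemize}
\end{corollary}

\subsection{The homology and the stable homology}

The inclusions $\Hk_a\otimes\Hk_b\subseteq\Hk_{a+b}$ make $\bigoplus_n\Tor_*^{\Hk_n}(\one,\one)$ into an algebra, bigraded by the \emph{weight} $n$ and the homological degree. Stabilisation is multiplication by the generator $\sigma$ of $\Tor_0^{\Hk_1}(\one,\one)$.

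\begin{theorem}\label{thm-homology}
Let $R=k$ be a field with $\ell<\infty$. There is an isomorphism of bigraded $k[\sigma]$-algebras
\[
\bigoplus_{n\geqslant0}\Tor_*^{\Hk_n}(\one,\one)\;\cong\;
k[\sigma]\otimes\bigotimes_{j\geqslant1}
\Bigl(H_*(\Omega^{2j}S^{2j\ell-1};k)\otimes H_*(\Omega^{2j+1}S^{2j\ell+1};k)\Bigr),
\]
where the $m$-th Snaith summand of each loop space has weight $\ell m$. In particular,
\[
\colim_n\Tor_*^{\Hk_n}(\one,\one)\;\cong\;
H_*\Bigl(\,\prod_{j\geqslant1}\Omega^{2j}S^{2j\ell-1}\times\Omega^{2j+1}S^{2j\ell+1};\,k\Bigr).
\]
\end{theorem}

The right-hand sides are free graded-commutative algebras on explicitly known generators \cite{Cohen}. In characteristic $2$, `free graded-commutative' will always mean polynomial. If $\ell=\infty$ then $\one$ is projective, and there is no homology in positive degrees. The isomorphisms are obtained by choosing generators, and we do not claim that they are natural. We do not compute the groups themselves over rings other than fields.

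\subsection{Other Coxeter types}

Take a Coxeter diagram with finitely many vertices, one of which is called $s_1$. For $n\geqslant2$, let $\cK_n$ be the Iwahori-Hecke algebra, with parameter $q$, of the diagram obtained by attaching new vertices $s_2,\dots,s_{n-1}$ so that $s_1,\dots,s_{n-1}$ is a path with unlabelled edges. Define $\cK_1$ by deleting $s_1$ from the original diagram, and $\cK_0$ by deleting its neighbours as well. Up to indexing these are the families of \cite{HepCox}, and they include types $A$, $B$ and $D$. Put $\delta_0(R,q)=0$.

\begin{theorem}\label{thm-tails}
Let $n\geqslant1$. The maps
\[
\Tor_d^{\cK_{n-1}}(\one,\one)\to\Tor_d^{\cK_n}(\one,\one),
\qquad
\Ext^d_{\cK_n}(\one,\one)\to\Ext^d_{\cK_{n-1}}(\one,\one)
\]
are isomorphisms for $d\leqslant\frac{n-1}{2}$, and also for $d\leqslant\min_{0\leqslant b\leqslant n}\bigl(n-b+\delta_b(R,q)\bigr)-2$.
\end{theorem}

The second range is $d\leqslant n-2$ when $1+q$ is invertible, and contains $d\leqslant n-3$ when $R$ is a $\mathbb Q$-algebra. We make no claim of optimality for this theorem.

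\subsection{Comparison with earlier work}

The homology of $\Hk_n$ was known in two situations. For $q=1$ it was computed by Nakaoka \cite{Nak2}. In that case $\ell=p$, and our loop spaces are the ones that arise from $\Omega_0^\infty S^\infty$ through the James and Toda fibrations. So Theorem~\ref{thm-homology} is an analogue of the Barratt-Priddy-Quillen theorem in which the dimensions of the spheres depend on $\ell$ rather than on $p$. For $k=\mathbb C$ the cohomology ring was computed by Benson, Erdmann and Mikaelian \cite{BEM}, and Hepworth deduced the range $d\leqslant n-2$ in that case. The new cases of Theorem~\ref{thm-homology} are those with $p>0$ and $q\neq1$.

Theorem~\ref{thm-tails} with the range $d\leqslant\frac{n-1}{2}$ is due to Hepworth \cite{HepCox} for $q=1$, and to Moselle \cite{Mos} for $\Tor$ in type $B$.

\subsection{Method of proof}

We do not use a complex of injective words. We use instead the Alvis-Curtis complex $D(M)$ of an $\Hk_n$-module \cite{Kato,LS,Cab}, whose iterates $D^N(\one)$ approximate an injective resolution of $\one$ for $N$ even. We study the homology of $F\circ D^N$ for functors $F$ on permutation modules. There are two relations between the invariants functor $\Gamma$ and the coinvariants functor $S$. Koszul duality identifies $S\circ D^2$ with a suspension of $\Gamma$. The norm map $S\to\Gamma$ shows that $S$ and $\Gamma$ differ by two pieces that come from symmetric groups. Together these give a recursion in $N$, up to connecting homomorphisms. The main point is that a splitting of the quantum Frobenius map forces all of the connecting homomorphisms to vanish.

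Such splittings are due to Lusztig and McGerty \cite{McG}. We construct the version that we need from a presentation of the Schur category \cite{Bru}. For $q=1$, the interplay of Koszul duality, Frobenius twists and bar constructions was developed by Cha{\l}upnik \cite{Cha} and Touz\'e \cite{Tou}. Deturck \cite{Det} has used the bar complex of the quantum divided power algebra, which corresponds to our $N=1$, to compute $\Ext$ groups for $q$-Schur algebras. The splitting of $\sigma_*$ adapts Dold's transfer argument \cite{Dold}, and the proof of Theorem~\ref{thm-tails} follows the cellular approach to stability \cite{RW}.

\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec-background} recalls permutation modules, and section~\ref{sec-split} splits the stabilisation map.
\item Sections~\ref{sec-D} and~\ref{sec-algebras} introduce $D$ and the functors to which we apply it.
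\item Section~\ref{sec-sym} treats $q=1$ using configuration spaces.
\item Section~\ref{sec-frob} compares general $q$ with $q=1$, and section~\ref{sec-rec} obtains the recursion.
\item Sections~\ref{sec-proofs} and~\ref{sec-tails} prove the three theorems.
\end{itemize}

\section{Background on permutation modules}\label{sec-background}

For this material see \cite{DJ} or \cite{Mathas}. We write $|w|$ for the length of $w\in\Sym_n$, $T_w$ for the standard basis of $\Hk_n$, and $\qb{a}{b}$ for the Gaussian binomial coefficients.

A \emph{composition} $\lambda$ of $n$ is a finite sequence of non-negative integers with sum $n$. It is \emph{strict} if no part is zero. It determines a Young subgroup $\Sym_\lambda$ and a subalgebra $\Hk_\lambda$, with induction and restriction functors $\Ind_\lambda$ and $\Res_\lambda$. Let $X_\lambda$ be the set of shortest representatives for $\Sym_n/\Sym_\lambda$. The $T_d$ with $d\in X_\lambda$ form a basis of $\Hk_n$ as a right $\Hk_\lambda$-module. The \emph{permutation module} $M^\lambda=\Hk_n\otimes_{\Hk_\lambda}\one$ is generated by $e_\lambda=1\otimes1$. Its \emph{invariants}, meaning the elements on which every $T_i$ acts by $q$, are spanned by $\gamma_\lambda=\sum_{d\in X_\lambda}T_de_\lambda$. Note that $M^{(n)}=\one$ and $M^{(1^n)}=\Hk_n$.

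The double cosets $\Sym_\lambda\backslash\Sym_n/\Sym_\mu$ correspond to the matrices $A$ of non-negative integers with row sums $\lambda$ and column sums $\mu$. We regard $A$ as a composition by reading it row by row. The shortest representative $d_A$ is the block permutation that moves the entries of $A$ from their column-by-column order to their row-by-row order. The Mackey formula gives
\begin{equation}\label{eq-mackey}
\Res_\lambda M^\mu\cong\bigoplus_A\Hk_\lambda\otimes_{\Hk_A}\one
=\bigoplus_AM^{A_1}\boxtimes\dots\boxtimes M^{A_r}.
\end{equation}
Here the $A_i$ are the rows of $A$, and the summand for $A$ is generated by $T_{d_A}e_\mu$. These decompositions are compatible with restriction in stages. For an $\Hk_n$-module $M$, the Mackey formula also gives
\begin{equation}\label{eq-mackey2}
\Res_\lambda(\Hk_n\otimes_{\Hk_\mu}M)\cong\bigoplus_A\Hk_\lambda\otimes_{\Hk_A}M,
\qquad hT_{d_A}\otimes x\mapsto h\otimes T_{d_A}x.
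\end{equation}

The permutation modules for all $n$ form a monoidal category, whose product $\star$ is given by induction and concatenates compositions. It contains the \emph{merges}, \emph{splits} and \emph{crossings}
\begin{align*}
m_{a,b}&\colon M^{(a,b)}\to M^{(a+b)},&e_{(a,b)}&\mapsto e_{(a+b)},\\
\Delta_{a,b}&\colon M^{(a+b)}\to M^{(a,b)},&e_{(a+b)}&\mapsto\gamma_{(a,b)},\\
\chi_{a,b}&\colon M^{(a,b)}\to M^{(b,a)},&e_{(a,b)}&\mapsto T_we_{(b,a)}.
\end{align*}
Here $w$ is the block transposition, of length $ab$, for which $hT_w=T_w\theta(h)$, where $\theta\colon\Hk_{(a,b)}\to\Hk_{(b,a)}$ exchanges the factors. Merges are associative, splits are coassociative, and $m_{a,b}\Delta_{a,b}=\qb{a+b}{a}$. For $0\leqslant s\leqslant a$ and $0\leqslant t\leqslant b$, define a map with source $M^{(a,b)}$ by
\[
\xi_{s,t}=(m_{a-s,t}\star m_{s,b-t})(1\star\chi_{s,t}\star1)(\Delta_{a-s,s}\star\Delta_{t,b-t}),
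\]
and put $\xi_{s,t}=0$ for other $s,t$. The nonzero $\xi_{s,t}$ with $t-s=c-a$ form the double coset basis of $\Hom(M^{(a,b)},M^{(c,d)})$. Sorting the terms of $\gamma_{(c,d)}$ into double cosets gives
\begin{equation}\label{eq-bialg}
\Delta_{c,d}\,m_{a,b}=\sum_{t-s=c-a}\xi_{s,t}.
\end{equation}

\section{Splitting the stabilisation map}\label{sec-split}

Write $V(A)$ for the normalised bar complex of an augmented algebra $A$. Put $V_n=V(\Hk_n)$, $V_{-1}=0$ and $U_n=V_n/V_{n-1}$. These are non-negatively graded complexes of finitely generated free $R$-modules, and their formation commutes with change of ground ring. The complexes $V_n$ and $\Hom_R(V_n,R)$ compute the $\Tor$ and $\Ext$ groups of $\Hk_n$, and the inclusion $\sigma\colon V_{n-1}\to V_n$ induces the stabilisation maps.

In this section we work up to chain homotopy. Let $P$ be a free resolution of the right $\Hk_n$-module $\one$, so that $P\otimes_{\Hk_n}M^\lambda=P\otimes_{\Hk_\lambda}\one\simeq V(\Hk_\lambda)$. Thus every map $M^\lambda\to M^\mu$ induces a map $V(\Hk_\lambda)\to V(\Hk_\mu)$.

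\begin{lemma}\label{lem-induced}
Let $\theta\colon\Hk_\lambda\to\Hk_\mu$ be a map of augmented algebras, and suppose that $hT_w=T_w\theta(h)$ for all $h\in\Hk_\lambda$. Then the map $e_\lambda\mapsto T_we_\mu$ induces $q^{|w|}V(\theta)$.
\end{lemma}

\begin{proof}
The induced map comes from right multiplication by $T_w$ on $P$. This is a $\theta$-semilinear map of resolutions that covers multiplication by $q^{|w|}$.
\end{proof}

So merges induce the maps given by inclusions of algebras, and $\chi_{a,b}$ induces $q^{ab}$ times the exchange of factors. Since $m_{b,a}\chi_{a,b}=q^{ab}m_{a,b}$, we obtain:

\begin{corollary}\label{cor-comm}
The algebra $\bigoplus_n\Tor_*^{\Hk_n}(\one,\one)$ is graded-commutative.
\end{corollary}

\begin{proposition}\label{prop-split}
There are homotopy equivalences $\Phi_n\colon V_n\to U_0\oplus\dots\oplus U_n$ such that $\Phi_n\sigma=(\Phi_{n-1},0)$.
\end{proposition}

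\begin{proof}
For $a+b=n$, let $\tau^n_a$ be the composite $V_n\to V(\Hk_{(a,b)})\to V_a$ of the maps induced by $\Delta_{a,b}$ and by the augmentation of $\Hk_b$. Then $\tau^n_n$ is the identity. For $b\geqslant1$, equation \eqref{eq-bialg} reads
\[
\Delta_{a,b}m_{n-1,1}=(1\star m_{b-1,1})(\Delta_{a,b-1}\star1)
+(m_{a-1,1}\star1)(1\star\chi_{b,1})(\Delta_{a-1,b}\star1),
\]
with the second term absent if $a=0$. By Lemma~\ref{lem-induced},
\[
\tau^n_a\sigma=\tau^{n-1}_a+q^b\sigma\tau^{n-1}_{a-1}.
\]
Let the $a$-th component of $\Phi_n$ be $\tau^n_a$ followed by the projection to $U_a$. Then $\Phi_n\sigma=(\Phi_{n-1},0)$, and the last component of $\Phi_n$ is the projection $V_n\to U_n$. If $\Phi_{n-1}$ is a quasi-isomorphism, then $\sigma$ is injective on homology, and the five lemma shows that $\Phi_n$ is a quasi-isomorphism. It is then a homotopy equivalence, because the complexes are free and bounded below.
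\end{proof}

\section{The complex $D(M)$}\label{sec-D}

From here to the end of section~\ref{sec-rec}, $R=k$ is a field.

Let $\cP_n$ be the category of $\Hk_n$-modules that are isomorphic to finite direct sums of permutation modules. A \emph{functor of weight $n$} is a $k$-linear functor from $\cP_n$ to finite-dimensional vector spaces. (This is a model for the quantum polynomial functors of \cite{HY}.) Exactness is tested objectwise. All complexes of functors of a given weight are bounded, $\Sigma$ denotes suspension, and $\simeq$ denotes a zigzag of quasi-isomorphisms.

Let $\cP_\lambda$ be the corresponding category of sums of $\Hk_\lambda$-modules $M^{A_1}\boxtimes\dots\boxtimes M^{A_r}$. Morphism spaces between such modules are tensor products. So functors $F$ and $G$ of weights $a$ and $b$ define a functor $F\boxtimes G$ on $\cP_{(a,b)}$, and we put $F\otimes G=(F\boxtimes G)\circ\Res_{(a,b)}$. This product is associative, and by \eqref{eq-mackey} we have
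\begin{equation}\label{eq-tensor}
(F\otimes G)(M^\mu)=\bigoplus_{\alpha+\beta=\mu}F(M^\alpha)\otimes G(M^\beta),
\end{equation}
naturally in $F$ and $G$ and compatibly with associativity. In particular $\otimes$ is exact.

\begin{definition}
For an $\Hk_n$-module $M$, let $D(M)$ be the complex with
\[
D(M)_r=\bigoplus_\lambda\Hk_n\otimes_{\Hk_\lambda}M,
\]
where $\lambda$ runs over the strict compositions of $n$ with $r$ parts. The differential is $\sum_{i=1}^{r-1}(-1)^i\partial_i$, where $\partial_i$ is the projection obtained by adding together $\lambda_i$ and $\lambda_{i+1}$.
\end{definition}

The functor $D$ is exact, and it takes objects of $\cP_n$ to complexes in $\cP_n$. We iterate it by taking total complexes. The next lemma is known \cite{Kato,LS,Cab}, and we include a short proof.

\begin{lemma}\label{lem-D}
\begin{enumerate}
\item The homology of $D(M)$ lies in degree $n$, where it is naturally isomorphic to $M$ twisted by the involution $T_i\mapsto-qT_i^{-1}$.
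\item There is a chain homotopy equivalence $\Res_{(a,b)}D(M)\to(D\boxtimes D)(\Res_{(a,b)}M)$, natural in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $C_n$ be the reduced cellular chain complex of the one-point compactification of $\mathbb R^n$, cut into cells by the hyperplanes $x_i=x_j$. Its $r$-cells are indexed by the cosets $d\Sym_\lambda$ with $\lambda$ strict with $r$ parts. The assignment $T_d\otimes x\mapsto d\Sym_\lambda\otimes T_dx$, for $d\in X_\lambda$, is an isomorphism of complexes of vector spaces
\begin{equation}\label{eq-cells}
D(M)\cong C_n\otimes M.
\end{equation}
Indeed, if $\Sym_\lambda\subseteq\Sym_\kappa$ then $T_d=T_{d'}T_v$ with $d'\in X_\kappa$ and $v\in\Sym_\kappa$, so the assignment commutes with the $\partial_i$. The homology therefore consists of the cycles $z(x)=\sum_w(-1)^{|w|}T_w\otimes T_w^{-1}x$ in degree $n$. Comparing coefficients of the identity element gives $T_iz(x)=z(-qT_i^{-1}x)$.

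(2) Let $Y_{r,s}=\bigoplus\Hk_{(a,b)}\otimes_{\Hk_\alpha\otimes\Hk_\beta}M$, summed over all compositions $\alpha$ of $a$ with $r$ parts and $\beta$ of $b$ with $s$ parts. This is a bisimplicial module. Degeneracies insert a zero part and inner faces add adjacent parts. An outer face deletes the first or last part if that part is zero, and vanishes otherwise. The total complex of the normalised double complex of $Y$ is $(D\boxtimes D)(\Res M)$.

By \eqref{eq-mackey2}, $\Res D(M)_r$ is the sum of those terms of $Y_{r,r}$ for which the matrix $A$ with rows $\alpha,\beta$ has no zero column. Suppose that $A'$, with column sums $\mu'$, is obtained by adding two adjacent columns of $A$. Then $T_{d_A}=T_{d_{A'}}T_v$ with $v\in\Sym_{\mu'}$, so \eqref{eq-mackey2} respects faces. Hence $\Res D(M)$ is the normalised complex of the diagonal of $Y$, and the Eilenberg-Zilber theorem applies.
\end{proof}

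\begin{definition}
For a complex $F$ of functors of weight $n$, and $N\geqslant0$, define functors of weight $n$ by
\[
\HH_N^c(F)=H_{Nn-c}(F\circ D^N).
\]
\end{definition}

The construction $\HH_N$ takes quasi-isomorphisms to isomorphisms, and short exact sequences to long exact sequences. Lemma~\ref{lem-D}(2) gives
\begin{equation}\label{eq-kunneth}
(F\otimes G)\circ D\simeq(F\circ D)\otimes(G\circ D),
\qquad
\HH_N(F\otimes G)\cong\HH_N(F)\otimes\HH_N(G),
\end{equation}
naturally in $F$ and $G$. Let $\Gamma^n=\Hom_{\Hk_n}(\one,-)$ be the invariants functor.

\begin{proposition}\label{prop-ext}
If $N$ is even and $c<N$, then $\HH_N^c(\Gamma^n)\cong\Ext^c_{\Hk_n}(\one,-)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-D}(1), the modules $I^c=D^N(M)_{Nn-c}$ form a natural coresolution of $M$. Each $I^c$ is a sum of modules $\Ind_{\lambda^1}\Res_{\lambda^1}\cdots\Ind_{\lambda^N}\Res_{\lambda^N}M$. If $c<N$ then some $\lambda^i$ equals $(1^n)$. Since induction and restriction preserve free modules, $I^c$ is then free. It is therefore injective, because $\Hk_n$ is a symmetric algebra.
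\end{proof}

We will count algebra generators using the following device.

\begin{definition}
For a functor $F$ of weight $n\geqslant1$, let $P(F)\subseteq F(\one)$ be the intersection of the kernels of the maps $F(\Delta_{a,n-a})$ for $0<a<n$. For a sequence $F=(F^n)_{n\geqslant0}$ of complexes, with $F^n$ of weight $n$, put
\[
h_N(F)=\sum_{n\geqslant0,\,c}\dim\HH_N^c(F^n)(\one)\,z^nt^c,
\qquad
g_N(F)=\sum_{n\geqslant1,\,c}\dim P(\HH_N^c(F^n))\,z^nt^c.
\]
For a connected bigraded algebra $W$, let $h(W)$ and $g(W)$ be the Poincar\'e series of $W$ and of its indecomposables. Inequalities between series are coefficientwise.
\end{definition}

The operation $P$ is left exact. If $F$ and $G$ have positive weights $a$ and $b$, then $\Res_{(a,b)}\Delta_{a,b}$ is split injective by \eqref{eq-mackey}, and so
\begin{equation}\label{eq-P}
P(F\otimes G)=0.
\end{equation}

\section{Symmetric, exterior and divided powers}\label{sec-algebras}

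An \emph{algebra of functors} is a sequence $A=(A^n)_{n\geqslant0}$ of functors, with $A^0=k$ and with associative unital products $A^a\otimes A^b\to A^{a+b}$. Modules and normalised bar constructions $B(-,A,-)$ are defined as usual. By \eqref{eq-tensor}, the sum $A[r]=\bigoplus_{\mu\in\mathbb N^r}A(M^\mu)$ is an ordinary $\mathbb N^r$-graded algebra, and $B(k,A,E)[r]=B(k,A[r],E[r])$ for any $A$-module $E$.

We need four examples. Put $y_\lambda=\sum_{w\in\Sym_\lambda}(-q)^{-|w|}T_w$.
\begin{itemize}
\item $S^n(M)=\one\otimes_{\Hk_n}M$. Here $(S^a\otimes S^b)(M)=\one\otimes_{\Hk_{(a,b)}}M$, and the product is the projection.
\item $\Lambda^n(M)=M/\ker y_{(n)}$. Here $(\Lambda^a\otimes\Lambda^b)(M)=M/\ker y_{(a,b)}$, and the product is the projection.
\item $\Gamma^n$, as above. Here $(\Gamma^a\otimes\Gamma^b)(M)=\Hom(M^{(a,b)},M)$, and the product is precomposition with $\Delta_{a,b}$. On elements it is $x\mapsto\sum_{d\in X_{(a,b)}}T_dx$.
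\item $\bar S$, the image of the \emph{norm} $S\to\Gamma$, $1\otimes x\mapsto\sum_wT_wx$. The norm is an algebra map. We use $\bar S$ only when $\ell<\infty$.
\end{itemize}
Let $\Gamma_q$ be the algebra with basis $\gamma_0,\gamma_1,\dots$ and product $\gamma_i\gamma_j=\qb{i+j}{i}\gamma_{i+j}$. For $\alpha,\beta\in\mathbb N^r$ write $\langle\alpha,\beta\rangle=\sum_{i>j}\alpha_i\beta_j$.

\begin{lemma}\label{lem-twist}
The algebras $S[r]$, $\bar S[r]$, $\Gamma[r]$ and $\Lambda[r]$ are obtained from the $r$-th tensor powers of $k[x]$, $k[x]/x^\ell$, $\Gamma_q$ and $k[x]/x^2$ by rescaling the product of elements of degrees $\alpha$ and $\beta$. The factor is $q^{\langle\alpha,\beta\rangle}$ in the first three cases and $(-1)^{\langle\alpha,\beta\rangle}$ in the last. The norm is given by $x^i\mapsto[i]!\,\gamma_i$ in each tensor factor.
\end{lemma}

\begin{proof}
The class $x^\mu$ of $e_\mu$ is a basis of $S(M^\mu)$. It is a basis of $\Lambda(M^\mu)$ if $\mu\in\{0,1\}^r$, and otherwise $\Lambda(M^\mu)=0$. The product $x^\alpha x^\beta$ is the class of $T_{d_A}e_{\alpha+\beta}$, where $A$ has rows $\alpha$ and $\beta$. As $|d_A|=\langle\alpha,\beta\rangle$, this settles $S$ and $\Lambda$. The norm sends $x^\mu$ to $\prod_i[\mu_i]!\,\gamma_\mu$, which settles $\bar S$. Multiplicativity of the norm then gives the formula for $\gamma_\alpha\gamma_\beta$ over $\mathbb Z[q^{\pm1}]$, where the factorials may be cancelled, and this identity in $M^{\alpha+\beta}$ specialises to $k$.
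\end{proof}

The rescaling does not affect the homology of bar complexes. It is undone by multiplying a tensor whose factors have degrees $\alpha^1,\dots,\alpha^s$ by $q$, or by $-1$, raised to the power $\sum_{i<j}\langle\alpha^i,\alpha^j\rangle$. So we may compute this homology for $r=1$ and then use the K\"unneth theorem.

\begin{lemma}\label{lem-recognise}
Let $F$ have weight $n$. Suppose that $F(\Hk_n)$ is one-dimensional, and that $F(M^\mu)=0$ whenever $\mu$ has a part greater than $1$. Then $F\cong\Lambda^n$.
\end{lemma}

\begin{proof}
Right multiplication by $1+T_i$ on $\Hk_n$ factors through a permutation module with a part equal to $2$. So right multiplication by $T_i$ acts on $F(\Hk_n)$ by $-1$. This determines $F$, and $\Lambda^n$ satisfies the hypotheses.
\end{proof}

\begin{proposition}\label{prop-koszul}
We have $S^n\circ D\simeq\Sigma^n\Lambda^n$ and $\Lambda^n\circ D\simeq\Sigma^n\Gamma^n$. Hence
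\[
\HH^c_{N+2}(S^n)\cong\HH^c_{N+1}(\Lambda^n)\cong\HH^c_N(\Gamma^n).
\]
\end{proposition}

\begin{proof}
We have $S^n(\Hk_n\otimes_{\Hk_\lambda}M)=\one\otimes_{\Hk_\lambda}M$. We also have $\Lambda^n(\Hk_n\otimes_{\Hk_\lambda}M)=M/\ker y_\lambda$, because $y_{(n)}T_w=\pm y_{(n)}$ and $y_{(n)}\otimes x=\sum_{d\in X_\lambda}(-q)^{-|d|}T_d\otimes y_\lambda x$. So $S^n\circ D$ and $\Lambda^n\circ D$ are the weight $n$ parts of $B(k,S,k)$ and $B(k,\Lambda,k)$.

For $k[x]$ and $k[x]/x^2$, the group $\Tor_i(k,k)$ lies in weight $i$. So both complexes have homology only in their top degree $n$. For $k[x]$ this group is one-dimensional for $i=0,1$ and zero otherwise, so $H_n(S^n\circ D)\cong\Lambda^n$ by Lemma~\ref{lem-recognise}. Finally $H_n(\Lambda^n\circ D)(M)=\bigcap_i\ker(1-q^{-1}T_i)=\Gamma^n(M)$.
\end{proof}

\section{Symmetric groups and configuration spaces}\label{sec-sym}

We mark with a prime the objects defined over the same field $k$ but with parameter $1$, as in $\cP'_m$, $D'$, $\HH'_N$, $\Lambda'$ and $\Gamma'$.

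Let $\mathrm F_m(\mathbb R^N)$ be the space of ordered configurations of $m$ distinct points in $\mathbb R^N$. We use the following results of May and Cohen; see \cite{Cohen}.

\begin{theorem}\label{thm-cohen}
Let $N\geqslant2$ and $e\geqslant1$, with $N+e$ odd, and put $W(N,e)=H_*(\Omega^NS^{N+e};k)$.
\begin{enumerate}
\item $W(N,e)$ is a bigraded algebra whose $m$-th Snaith summand is
\[
W(N,e)_{m,*}=H_{*-em}\bigl(\mathrm F_m(\mathbb R^N)/\Sym_m;\mathrm{sgn}^{\otimes e}\bigr).
\]
The product is induced by placing configurations side by side.
\item This algebra is free graded-commutative.
\item The generators of $W(2,e)$ are as follows. If $p=0$ there is one generator $x_0$, of bidegree $(1,e)$. If $p>0$ there are generators $x_i$ of bidegree $(p^i,p^i(e+1)-1)$ for $i\geqslant0$. If $p$ is odd there are also generators $u_i$ of bidegree $(p^i,p^i(e+1)-2)$ for $i\geqslant1$.
\end{enumerate}
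\end{theorem}

\begin{proposition}\label{prop-conf}
Let $N$ and $e$ be as above, let $m\geqslant1$, and put $G=\HH_N'^{\,c}(\Lambda'^m)$. Then $\dim G(\one)=\dim W(N,e)_{m,em+c}$, and $\dim P(G)$ is at most the number of generators of $W(N,e)$ in bidegree $(m,em+c)$.
\end{proposition}

\begin{proof}
When $q=1$, the isomorphism \eqref{eq-cells} is equivariant for the diagonal action. Thus $D'^N(M)\cong C\otimes M$, where $C=C_m^{\otimes N}$ is the reduced cellular complex of the one-point compactification of $(\mathbb R^N)^m$. The stabiliser of a cell fixes it pointwise and is conjugate to a Young subgroup. The cells with nontrivial stabiliser span a subcomplex $Y$, and $C/Y$ is a complex of free modules that computes the Borel-Moore homology of $\mathrm F_m(\mathbb R^N)$. We obtain a natural map
\[
\Lambda'^m(C\otimes M)\to\Lambda'^m\bigl((C/Y)\otimes M\bigr)=\mathrm{sgn}\otimes_{k\Sym_m}\bigl((C/Y)\otimes M\bigr).
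\]
It is an isomorphism for $M=\one$, since $Y$ is degreewise a summand of $C$ and $\Lambda'^m(Y)=0$.

The manifold $\mathrm F_m(\mathbb R^N)/\Sym_m$ has dimension $Nm$ and orientation character $\mathrm{sgn}^{\otimes N}$. Since $N+1\equiv e\pmod2$, Poincar\'e duality gives a natural map
\[
G(M)\to H^c\bigl(\mathrm F_m(\mathbb R^N)/\Sym_m;\mathrm{sgn}^{\otimes e}\otimes M\bigr)
\]
that is an isomorphism for $M=\one$. This proves the first claim. On the right, $\Delta_{a,b}$ induces pullback to the cover $\mathrm F_m(\mathbb R^N)/\Sym_{(a,b)}$. The map that places $a$ points beside $b$ points factors through this cover. So the elements of $P(G)$ annihilate the decomposables of $W(N,e)$, which proves the second claim.
\end{proof}

\section{The Frobenius splitting}\label{sec-frob}

Assume in this section and the next that $\ell<\infty$. Then $q$ is a root of the $\ell$-th cyclotomic polynomial, so the $q$-Lucas theorem holds in $k$:
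\begin{equation}\label{eq-lucas}
\qb{\ell a+a_0}{\ell b+b_0}=\binom ab\qb{a_0}{b_0}\qquad(0\leqslant a_0,b_0<\ell).
\end{equation}
Call a composition $\mu$, and the module $M^\mu$, \emph{divisible} if every part of $\mu$ is a multiple of $\ell$. Call a morphism \emph{negligible} if it factors through a sum of indivisible modules. We use the same words in $\cP_\lambda$. Negligible morphisms form an ideal that is preserved by $\star$ and by induction. It is also preserved by restriction, because in \eqref{eq-mackey} a matrix with indivisible column sums is indivisible.

Define maps with source $M^{(a,b)}$, which move $s$ letters to the right and $t$ letters to the left, by
\[
\mR_s=(1\star m_{s,b})(\Delta_{a-s,s}\star1),\qquad
\mL_t=(m_{a,t}\star1)(1\star\Delta_{t,b-t}).
\]
We use the following presentation, which is \cite[Theorem~2]{Bru} specialised to $q=1$. Merges and splits with a zero index are identities.

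\begin{theorem}\label{thm-pres}
For $q=1$, the $k$-linear monoidal category of permutation modules is generated by the objects $M^{(a)}$ and the merges and splits, subject only to associativity, coassociativity, and the relations
\[
\mL_t\mR_s=\sum_{j=\max(0,t-b)}^{\min(s,t)}\binom{a-b+t-s}{j}\mR_{s-j}\mL_{t-j}
\]
on $M^{(a,b)}$, for $0\leqslant s\leqslant a$ and $0\leqslant t\leqslant b+s$.
\end{theorem}

\begin{proposition}\label{prop-iota}
There is a $k$-linear monoidal functor $\iota$, from permutation modules with parameter $1$ to permutation modules with parameter $q$, such that
\[
\iota(M^\mu)=M^{\ell\mu},\qquad\iota(m_{a,b})=m_{\ell a,\ell b},\qquad\iota(\Delta_{a,b})=\Delta_{\ell a,\ell b}.
\]
Moreover, $\iota(\chi_{a,b})-\chi_{\ell a,\ell b}$ is negligible.
\end{proposition}

\begin{proof}
Only the last relation of Theorem~\ref{thm-pres} needs checking. Apply \eqref{eq-bialg} to the merge and split in the middle of $\mL_t\mR_s$. The $j$-th term is the one in which $j$ of the $s$ letters return to the left. By associativity and coassociativity, it is $\xi_{s-j,t-j}$ multiplied by the scalar $m_{a-s,j}\Delta_{a-s,j}$. The same argument applies to $\mR_s\mL_t$. So, for any parameter, on $M^{(a,b)}$ we have
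\begin{equation}\label{eq-squares}
\mL_t\mR_s=\sum_{j\geqslant0}\qb{a-s+j}{j}\xi_{s-j,t-j},
\qquad
\mR_s\mL_t=\sum_{j\geqslant0}\qb{b-t+j}{j}\xi_{s-j,t-j}.
\end{equation}
On $M^{(\ell a,\ell b)}$ put $\tilde\xi_{s,t}=\sum_{i=0}^{\ell-1}\xi_{\ell s-i,\ell t-i}$. This vanishes unless $0\leqslant s\leqslant a$ and $0\leqslant t\leqslant b$. Write the summation index in \eqref{eq-squares} as $\ell j+i$ with $0\leqslant i<\ell$, and apply \eqref{eq-lucas}. We find
\[
\mL_{\ell t}\mR_{\ell s}=\sum_{j\geqslant0}\binom{a-s+j}{j}\tilde\xi_{s-j,t-j},
\qquad
\mR_{\ell s}\mL_{\ell t}=\sum_{j\geqslant0}\binom{b-t+j}{j}\tilde\xi_{s-j,t-j}.
\]
Compare this with \eqref{eq-squares} for parameter $1$. The linear map defined on the basis by $\xi_{s,t}\mapsto\tilde\xi_{s,t}$ sends $\mL_t\mR_s$ to $\mL_{\ell t}\mR_{\ell s}$, and $\mR_s\mL_t$ to $\mR_{\ell s}\mL_{\ell t}$. So every linear relation among these composites is preserved, and $\iota$ exists.

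By \eqref{eq-squares} and unitriangularity, the $\mL_t\mR_s$ span the morphism spaces in question. Hence $\iota(\xi_{s,t})=\tilde\xi_{s,t}$. Since $\chi_{a,b}=\xi_{a,b}$, we get
\[
\iota(\chi_{a,b})=\chi_{\ell a,\ell b}+\sum_{i=1}^{\ell-1}\xi_{\ell a-i,\ell b-i}.
\]
The $i$-th summand, if nonzero, factors through a permutation module with first part $i$.
\end{proof}

As $\iota$ is monoidal, it extends to functors $\cP'_\lambda\to\cP_{\ell\lambda}$ that commute with induction, compatibly with induction in stages.

\begin{definition}
A complex of functors $G$ is \emph{concentrated} if $G(M^\mu)$ is acyclic for every indivisible $\mu$.
\end{definition}

If $G$ is concentrated then so is $G\circ D$, since $D$ takes an indivisible module to a complex of sums of indivisible modules. A concentrated complex whose weight is not a multiple of $\ell$ is acyclic. The next result is the central step of the paper.

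\begin{proposition}\label{prop-compare}
Let $G$ be a concentrated complex of weight $\ell m$, and let $N\geqslant0$.
\begin{enumerate}
\item $\HH_N^c(G)\circ\iota\cong\HH_N'^{\,c-N(\ell-1)m}(G\circ\iota)$.
\item If a chain map $f\colon F\to G$ is a quasi-isomorphism on every divisible module, then $\HH_N(f)$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a natural chain map $\beta\colon\iota D'\to D\iota$.}
Let $M\in\cP'_m$, and write $\pi_\lambda\colon\Ind_\lambda\Res_\lambda M\to M$ for the counit. Define
\[
\beta_\lambda\colon\iota\Res_\lambda M\to\Res_{\ell\lambda}\iota M
\]
to be the adjoint of $\iota(\pi_\lambda)$. Let $\beta$ send the summand of $\iota D'(M)$ indexed by $\lambda$ to the summand of $D(\iota M)$ indexed by $\ell\lambda$, by the map $\Ind_{\ell\lambda}\beta_\lambda$.

Suppose that $\kappa$ is obtained by adding two adjacent parts of $\lambda$. The corresponding face map is $\Ind_\kappa\bar\partial$, where $\bar\partial\colon\Ind_\lambda^\kappa\Res_\lambda M\to\Res_\kappa M$ is adjoint to $\pi_\lambda$. The two maps
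\[
\beta_\kappa\circ\iota(\bar\partial),\quad\bar\partial\circ\Ind_{\ell\lambda}^{\ell\kappa}\beta_\lambda\colon\quad
\Ind_{\ell\lambda}^{\ell\kappa}\iota\Res_\lambda M\longrightarrow\Res_{\ell\kappa}\iota M
\]
both have adjoint $\iota(\pi_\lambda)$. So they are equal, and $\beta$ is a chain map.

\emph{Step 2: $G\beta$ is a quasi-isomorphism.}
Take $M=M^\mu$. On the summand of \eqref{eq-mackey} indexed by $A$, the counit is the map $c_A\colon M^A\to M^\mu$ with $e_A\mapsto T_{d_A}e_\mu$. Write $d_A$ as a product of transpositions of adjacent blocks, with lengths adding. This expresses $c_A$ as a composite of crossings and merges, and multiplying all the indices by $\ell$ gives an expression for $c_{\ell A}$. By Proposition~\ref{prop-iota}, $\iota(c_A)-c_{\ell A}$ is negligible.

The adjoint of a map that factors through $M^\nu$ factors through $\Res_{\ell\lambda}M^\nu$, so adjoints of negligible maps are negligible. Thus, modulo negligible maps, $\Ind_{\ell\lambda}\beta_\lambda$ is the inclusion of $\bigoplus_AM^{\ell A}$ into $\Ind_{\ell\lambda}\Res_{\ell\lambda}M^{\ell\mu}$. The remaining Mackey summands are indivisible. Each functor $H_i(G)$ kills indivisible modules and negligible maps, so it takes $\Ind_{\ell\lambda}\beta_\lambda$ to an isomorphism. It also kills the summands of $D(\iota M)$ indexed by indivisible compositions. So $H_i(G)$ takes $\beta$ to an isomorphism of complexes, and the map $G\beta$ of total complexes is a quasi-isomorphism.

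\emph{Step 3: conclusion.}
Compose the maps $D^i\beta D'^{N-1-i}$ to obtain $\beta_N\colon\iota D'^N\to D^N\iota$. Each $G\circ D^i$ is concentrated, so $G\beta_N$ is a quasi-isomorphism by Step~2. This gives (1). For (2), the composite
\[
F\iota D'^N\xrightarrow{\ f\ }G\iota D'^N\xrightarrow{\ G\beta_N\ }GD^N\iota
\]
is a quasi-isomorphism, and it factors through $f\colon FD^N\iota\to GD^N\iota$. So $\HH_N(f)$ is surjective on divisible modules. On the other permutation modules its target is zero.
\end{proof}

\section{Obtaining the recursion}\label{sec-rec}

We begin with a Leray-Hirsch lemma.

\begin{lemma}\label{lem-LH}
Let $A$ be an algebra of functors, let $E$ be a left $A$-module, and put $Q=B(k,A,E)$. Suppose that the inclusion $E\to Q$ of the degree $0$ part induces a surjection on $\HH_N$. Then
\[
h_N(E)=h_N(A)\,h_N(Q),\qquad g_N(E)\leqslant g_N(A)+g_N(Q).
\]
\end{lemma}

\begin{proof}
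Let $B$ be the weight $n$ part of $B(A,A,E)$. The map $E^n\to B$, $x\mapsto1\otimes x$, is a quasi-isomorphism. Let $B_{\geqslant a}$ be the subcomplex in which the leftmost factor has weight at least $a$, so that
\begin{equation}\label{eq-filtration}
B_{\geqslant a}/B_{\geqslant a+1}=A^a\otimes Q^{n-a}.
\end{equation}
The map $A^a\otimes E^{n-a}\to A^a\otimes Q^{n-a}$ factors through $B_{\geqslant a}$, and by \eqref{eq-kunneth} it is surjective on $\HH_N$. So all connecting maps of the filtration vanish. Hence the functor $\HH_N(E^n)$ has a filtration with quotients $\HH_N(A^a)\otimes\HH_N(Q^{n-a})$, for $0\leqslant a\leqslant n$. Evaluating on $\one$ gives the equality. The inequality follows from the left exactness of $P$ and from \eqref{eq-P}.
\end{proof}

We apply the lemma to the two halves of the norm $S\to\bar S\to\Gamma$. Put
\[
Q_1=B(k,S,\bar S),\qquad Q_2=B(k,\bar S,\Gamma).
\]

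\begin{lemma}\label{lem-Q1}
$Q_1$ is concentrated, and $Q_1^{\ell m}\circ\iota\simeq\Sigma^m\Lambda'^m$. The map $\HH_N(\bar S)\to\HH_N(Q_1)$ is surjective for $N\geqslant1$.
\end{lemma}

\begin{proof}
The groups $\Tor^{k[x]}_*(k,k[x]/x^\ell)$ have a basis consisting of one class of weight $0$ and degree $0$, and one of weight $\ell$ and degree $1$. So $Q_1(M^\mu)$ is acyclic unless $\mu\in\{0,\ell\}^r$. In that case its homology is one-dimensional, in degree equal to the number of nonzero parts. With Lemma~\ref{lem-recognise} this proves the first sentence.

Now use the filtration \eqref{eq-filtration} with $A=S$ and $E=\bar S$. By \eqref{eq-kunneth} and Proposition~\ref{prop-koszul},
\[
(S^a\otimes Q_1^{n-a})\circ D\simeq\Sigma^a\Lambda^a\otimes(Q_1^{n-a}\circ D).
\]
Let $a\geqslant1$, and evaluate on a divisible $M^\mu$ using \eqref{eq-tensor}. If $\Lambda^a(M^\alpha)\neq0$ then some part of $\alpha$ is $1$, so that $\mu-\alpha$ is indivisible. As $Q_1\circ D$ is concentrated, the result is acyclic. So $B_{\geqslant1}\circ D$ is acyclic on divisible modules, and $\bar S^n\circ D\to Q_1^n\circ D$ is a quasi-isomorphism on them. Apply Proposition~\ref{prop-compare}(2) to this map, with $N-1$ in place of $N$.
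\end{proof}

\begin{lemma}\label{lem-Q2}
$Q_2$ is concentrated, and $Q_2^{\ell m}\circ\iota\simeq\Gamma'^m$. The map $\HH_N(\Gamma)\to\HH_N(Q_2)$ is surjective for $N\geqslant0$.
\end{lemma}

\begin{proof}
In $\Gamma_q$ we have $\gamma_1^j\gamma_{\ell i}=[\ell i+1]\cdots[\ell i+j]\,\gamma_{\ell i+j}$, and the coefficient is nonzero for $j<\ell$. So $\Gamma_q$ is free over $k[x]/x^\ell$ on the $\gamma_{\ell i}$. It follows that $Q_2$ is concentrated, and that $\Gamma\to Q_2$ is a quasi-isomorphism on divisible modules. Proposition~\ref{prop-compare}(2) gives the surjectivity.

It remains to check that $\gamma_\mu\mapsto\gamma_{\ell\mu}$ is a natural isomorphism $\Gamma'^m\cong\Gamma^{\ell m}\circ\iota$, and it is enough to do so for splits and merges. A split sends the basis element $\gamma$ of its source to that of its target. A merge of two parts $a$ and $b$ does the same with a factor $\qb{a+b}{a}$. Naturality therefore follows from \eqref{eq-lucas}.
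\end{proof}

Write $W_\ell(N,e)$ for $W(N,e)$ with its $m$-th summand placed in weight $\ell m$, and put
\[
W_j=W_\ell\bigl(2j,\,2j(\ell-1)-1\bigr)\otimes W_\ell\bigl(2j+1,\,2j(\ell-1)\bigr).
\]
This is the $j$-th factor in Theorem~\ref{thm-homology}.

\begin{proposition}\label{prop-rec}
For $j\geqslant1$ we have
\[
h_{2j}(\Gamma)=h_{2j-2}(\Gamma)\,h(W_j),\qquad g_{2j}(\Gamma)\leqslant g_{2j-2}(\Gamma)+g(W_j).
\]
\end{proposition}

\begin{proof}
Put $N=2j$ and $e=N(\ell-1)$. The last three lemmas give
\[
h_N(\Gamma)=h_N(S)\,h_N(Q_1)\,h_N(Q_2),\qquad g_N(\Gamma)\leqslant g_N(S)+g_N(Q_1)+g_N(Q_2),
\]
and $\HH_N(S)\cong\HH_{N-2}(\Gamma)$ by Proposition~\ref{prop-koszul}. By Proposition~\ref{prop-compare}(1), and Proposition~\ref{prop-koszul} for parameter $1$,
\begin{align*}
\HH_N^c(Q_1^{\ell m})\circ\iota&\cong\HH_N'^{\,c-em}(\Sigma^m\Lambda'^m)=\HH_N'^{\,c-(e-1)m}(\Lambda'^m),\\
\HH_N^c(Q_2^{\ell m})\circ\iota&\cong\HH_N'^{\,c-em}(\Gamma'^m)\cong\HH_{N+1}'^{\,c-em}(\Lambda'^m).
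\end{align*}
A functor $G$ that vanishes on indivisible modules has $G(\one)=(G\circ\iota)(\one)$ and $P(G)=P(G\circ\iota)$. The result now follows from Proposition~\ref{prop-conf}, applied to the pairs $(N,e-1)$ and $(N+1,e)$. Their sums $N\ell\mp1$ are odd, and $e-1\geqslant1$, as required.
\end{proof}

\section{Proofs of Theorems~\ref{thm-homology} and~\ref{thm-range}}\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{thm-homology}]
Let $\mathcal A=\bigoplus_n\Tor_*^{\Hk_n}(\one,\one)$ and $W=k[\sigma]\otimes\bigotimes_{j\geqslant1}W_j$. Both are finite-dimensional in each bidegree.

Since $\Hk_n$ and $\Hk_{(a,b)}$ are symmetric algebras and the first is free over the second, $M^{(a,b)}$ is isomorphic to the module coinduced from $\one$. Its invariants are one-dimensional, so $\Delta_{a,b}$ corresponds to a nonzero multiple of the unit of that adjunction. Thus, up to a nonzero scalar, $\Delta_{a,b}$ induces the restriction map $\Ext_{\Hk_n}(\one,\one)\to\Ext_{\Hk_{(a,b)}}(\one,\one)$, which is dual to the product of $\mathcal A$. By Proposition~\ref{prop-ext}, the series $h_{2j}(\Gamma)$ and $g_{2j}(\Gamma)$ therefore agree with $h(\mathcal A)$ and $g(\mathcal A)$ modulo $t^{2j}$.

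We have $h_0(\Gamma)=(1-z)^{-1}$, and $g_0(\Gamma)=z$ because splits are injective. These are the series of $k[\sigma]$. So Proposition~\ref{prop-rec} gives
\[
h(\mathcal A)=h(W),\qquad g(\mathcal A)\leqslant g(W).
\]
Now $W$ is free graded-commutative by Theorem~\ref{thm-cohen}, and $\mathcal A$ is graded-commutative by Corollary~\ref{cor-comm}. The inequality allows us to choose a surjection of bigraded algebras $W\to\mathcal A$ that sends $\sigma$ to $\sigma$. The equality shows that it is an isomorphism. Taking the colimit along $\sigma$ gives the stable homology.
\end{proof}

\begin{lemma}\label{lem-field}
Over a field $k$, and for $n\geqslant1$, the lowest degree in which $U_n$ has homology is $\delta_n(k,q)$.
\end{lemma}

\begin{proof}
If $\ell=\infty$ then $U_n$ is acyclic. Otherwise $H_*(U_n)$ is the weight $n$ part of $\bigotimes_jW_j$, by Theorem~\ref{thm-homology}. This vanishes unless $n=\ell m$.

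Define the \emph{deficit} of a class of weight $\ell m$ and degree $d$ to be $(2\ell-2)m-d$. Deficits add under multiplication, and we must find the largest deficit in weight $\ell m$. By Theorem~\ref{thm-cohen}(1), there are no classes of positive deficit in $W_\ell(N,e)$ when $e\geqslant2\ell-2$. This covers every factor except $W_\ell(2,2\ell-3)$, where the $x_i$ have deficit $1$ and the $u_i$ have deficit $2$. The factor $W_\ell(3,2\ell-2)$ contains a polynomial generator $v$ of weight $\ell$ and deficit $0$. Note that $x_0^2=0$ unless $p=2$.

If $p=0$, the largest deficit is $1$, attained by $x_0v^{m-1}$. If $p=2$, it is $m=\lfloor m/2\rfloor+\lceil m/2\rceil$, attained by $x_0^m$. Let $p$ be odd. A nonzero monomial contains $x_0^\epsilon$ with $\epsilon\in\{0,1\}$, and at most $\lfloor(m-\epsilon)/p\rfloor$ other factors of positive deficit. So its deficit is at most
\[
\epsilon+2\lfloor(m-\epsilon)/p\rfloor\leqslant\lfloor m/p\rfloor+\lceil m/p\rceil.
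\]
Write $m=ps+r$ with $0\leqslant r<p$. The bound is attained by $u_1^s$ if $r=0$, and by $x_0u_1^sv^{r-1}$ otherwise. Since $(2\ell-2)m=2(n-m)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-range}]
Proposition~\ref{prop-split} gives (1). It also identifies the cokernel of $\sigma_*$ with $H_d(U_n)$, and the kernel of $\sigma^*$ with $H^d(Y)$, where $Y=\Hom_R(U_n,R)$.

Let $i$ be the lowest degree in which $U_n$ has homology. If $i=\infty$ then $U_n$ is contractible, and remains so over every residue field, so everything follows from Lemma~\ref{lem-field}. Otherwise $U_n$ is split exact below degree $i$, and so is homotopy equivalent to a complex of finitely generated projectives in degrees $\geqslant i$. Hence $Y$ has no cohomology below degree $i$, and $U_n\otimes R/\mathfrak m$ has no homology below degree $i$. Moreover $H_i(U_n)$ is finitely generated, and $H_i(U_n\otimes R/\mathfrak m)=H_i(U_n)\otimes R/\mathfrak m$. By Nakayama's lemma this is nonzero for some $\mathfrak m$. Lemma~\ref{lem-field} now gives $i=\delta_n(R,q)$, which proves (2) and (3).

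Part (4) is a standard depth computation. Let $i'$ be the lowest degree in which $Y$ has cohomology. For a prime $\mathfrak p$ with residue field $\kappa$ we have
\[
\RHom_{R_{\mathfrak p}}(\kappa,Y_{\mathfrak p})\simeq\RHom_{R_{\mathfrak p}}(U_n\otimes\kappa,R_{\mathfrak p}).
\]
The complex $U_n\otimes\kappa$ is equivalent to a sum of suspensions of $\kappa$, so the cohomology of the right side begins in degree $\delta_n(\kappa,q)+\depth R_{\mathfrak p}$. The cohomology of the left side vanishes below degree $i'$, and in degree $i'$ it is $\Hom(\kappa,H^{i'}(Y)_{\mathfrak p})$. This is nonzero when $\mathfrak p$ is an associated prime of $H^{i'}(Y)$, and (4) follows.
\end{proof}

\section{Proof of Theorem~\ref{thm-tails}}\label{sec-tails}

Let $R$ be any commutative ring, and put $L_n=V(\cK_n)$. The shuffle maps make $V=\bigoplus_nV_n$ into a differential graded algebra. Using the inclusions $\cK_a\otimes\Hk_b\to\cK_{a+b}$ that send $T_i$ to $T_{s_{a+i}}$, they make $L=\bigoplus_nL_n$ into a right $V$-module. On both $V$ and $L$, stabilisation is right multiplication by the generator $\sigma$ of $V_1$. In particular $U=\bigoplus_nU_n=V/V\sigma$ is a left $V$-module. Let $Z_n$ be the weight $n$ part of $B(L,V,R)$.

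\begin{lemma}\label{lem-cells}
$H_i(Z_n)=0$ for $i<n$.
\end{lemma}

\begin{proof}
Let $n\geqslant1$. Divide the Coxeter generators of $\cK_n$ that are not generators of $\cK_0$ into $n$ \emph{blocks}: the set of neighbours of $s_1$ in the original diagram, which may be empty, and the singletons $\{s_1\},\dots,\{s_{n-1}\}$. In bar degree $r$, the complex $Z_n$ is the sum of the $L_a\otimes V_{b_1}\otimes\dots\otimes V_{b_r}$ with $a\geqslant0$, $b_i\geqslant1$ and total weight $n$. The corresponding parabolic subalgebras $\cK_J=\cK_a\otimes\Hk_{b_1}\otimes\dots\otimes\Hk_{b_r}$ are those obtained by omitting $r$ blocks.

By the Eilenberg-Zilber theorem and Shapiro's lemma, $Z_n\simeq\one\otimes^{\mathbb L}_{\cK_n}Y$. Here $Y_r$ is the sum of the modules $\cK_n\otimes_{\cK_J}\one$, and the differential is the alternating sum of the projections that restore one block. It is enough to show that $Y$ has homology only in degree $n$.

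The module $\cK_n\otimes_{\cK_J}\one$ has basis the $T_w\otimes1$, where $w$ has no right descent in $J$. A projection sends $T_w\otimes1$ either to the basis element with the same name, or to a multiple of a shorter one. So if we filter $Y$ by the length of $w$, the associated graded complex is a direct sum over $w$. The summand for $w$ is, up to signs and regrading, the augmented cochain complex of the simplex whose vertices are the blocks containing no right descent of $w$. It is acyclic unless there are no such blocks, in which case it lies in degree $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tails}]
The quasi-isomorphism $B(L,V,V)\to L$ commutes with right multiplication by $\sigma$. So $L_n/L_{n-1}$ is quasi-isomorphic to the weight $n$ part of $B(L,V,U)$. Filter this complex by the total weight $a$ of the factors other than $U$. The filtration is increasing, and its quotients are $Z_a\otimes U_{n-a}$ for $0\leqslant a\leqslant n$. All of these complexes are free and bounded below. By Lemma~\ref{lem-cells} and Theorem~\ref{thm-range}, the $a$-th quotient has no homology below degree
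\[
a+\delta_{n-a}(R,q)\;\geqslant\;\tfrac12(n+a).
\]
The long exact sequences of the pair $(L_n,L_{n-1})$ now give the second range of the theorem.

For the first range put $i=\lceil n/2\rceil$. The homology of $L_n/L_{n-1}$ vanishes below degree $i$. So for $\Tor$ it remains to show that the connecting map
\[
\partial\colon H_i(L_n/L_{n-1})\to H_{i-1}(L_{n-1})
\]
is zero. Only the quotients with $a=0$ and $a=1$ contribute in degree $i$. We have $Z_0=L_0$, while $Z_1$ is the mapping cone of $L_0\to L_1$. This map is an isomorphism on $H_0$, so $H_1(L_1)\to H_1(Z_1)$ is onto. Hence $H_i(L_1\otimes U_{n-1})$ maps onto
\[
H_i(Z_1\otimes U_{n-1})=H_1(Z_1)\otimes H_{i-1}(U_{n-1}).
\]
It follows that $H_i(L_n/L_{n-1})$ is generated by the images of $H_i(L_a\otimes U_{n-a})$ for $a=0,1$. On these classes, $\partial$ factors through the connecting map of
\[
0\to L_a\otimes V_{n-a-1}\to L_a\otimes V_{n-a}\to L_a\otimes U_{n-a}\to0,
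\]
which vanishes by Proposition~\ref{prop-split}. So $\partial=0$.

Finally, the cohomology of $L_n/L_{n-1}$ vanishes below degree $i$, and in degree $i$ it equals $\Hom_R(H_i(L_n/L_{n-1}),R)$. The cohomological connecting map into this group is given by evaluation on the image of $\partial$. So it vanishes too, which gives the first range for $\Ext$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEM} D.~Benson, K.~Erdmann and A.~Mikaelian, \emph{Cohomology of Hecke algebras}, Homology Homotopy Appl. \textbf{12} (2010).

\bibitem{Bru} J.~Brundan, \emph{The $q$-Schur category and polynomial tilting modules for quantum $GL_n$}, arXiv:2407.07228.

\bibitem{Cab} M.~Cabanes, \emph{On Okuyama's theorems about Alvis-Curtis duality}, arXiv:0810.0952.

\bibitem{Cha} M.~Cha{\l}upnik, \emph{Koszul duality and extensions of exponential functors}, Adv. Math. \textbf{218} (2008).

\bibitem{Cohen} F.~R.~Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces, $n\geqslant0$}, in F.~R.~Cohen, T.~J.~Lada and J.~P.~May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. \textbf{533}, Springer, 1976.

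\bibitem{Det} T.~Deturck, \emph{Cohomology of $\mathbf{GL}_d(\mathbb F_q)$ in non-defining characteristic via the quantum Schur algebra}, arXiv:2606.20211.

\bibitem{DJ} R.~Dipper and G.~James, \emph{Representations of Hecke algebras of general linear groups}, Proc. London Math. Soc. (3) \textbf{52} (1986).

\bibitem{Dold} A.~Dold, \emph{Decomposition theorems for $S(n)$-complexes}, Ann. of Math. \textbf{75} (1962).

\bibitem{HepCox} R.~Hepworth, \emph{Homological stability for families of Coxeter groups}, arXiv:1502.03128.

\bibitem{Hep} R.~Hepworth, \emph{Homological stability for Iwahori-Hecke algebras}, arXiv:2006.04252.

\bibitem{HY} J.~Hong and O.~Yacobi, \emph{Quantum polynomial functors}, J. Algebra \textbf{479} (2017).

\bibitem{Kato} S.-I.~Kato, \emph{Duality for representations of a Hecke algebra}, Proc. Amer. Math. Soc. \textbf{119} (1993).

\bibitem{LS} M.~Linckelmann and S.~Schroll, \emph{A two-sided $q$-analogue of the Coxeter complex}, J. Algebra \textbf{289} (2005).

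\bibitem{Mathas} A.~Mathas, \emph{Iwahori-Hecke algebras and Schur algebras of the symmetric group}, University Lecture Series \textbf{15}, Amer. Math. Soc., 1999.

\bibitem{McG} K.~McGerty, \emph{Generalized $q$-Schur algebras and quantum Frobenius}, arXiv:math/0511697.

\bibitem{Mos} I.~Moselle, \emph{Homological stability for Iwahori-Hecke algebras of type $B_n$}, arXiv:2211.06230.

\bibitem{Nak1} M.~Nakaoka, \emph{Decomposition theorem for homology groups of symmetric groups}, Ann. of Math. \textbf{71} (1960).

\bibitem{Nak2} M.~Nakaoka, \emph{Homology of the infinite symmetric group}, Ann. of Math. \textbf{73} (1961).

\bibitem{RW} O.~Randal-Williams, \emph{Classical homological stability from the point of view of cells}, arXiv:2207.05026.

\bibitem{Tou} A.~Touz\'e, \emph{Bar complexes and extensions of classical exponential functors}, Ann. Inst. Fourier \textbf{64} (2014).

\end{thebibliography}

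\end{document}
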